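\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,a4wide,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\AF}{\mathcal{A}}
\newcommand{\sph}{\mathcal{S}}
\newcommand{\PW}{\mathcal{P}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\iii}{\mathrm{i}}
\newcommand{\rk}{\mathbf{r}}
\newcommand{\dT}{\mathfrak{d}}
\newcommand{\sn}{\mathfrak{s}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
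\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\ncusp}{\mathrm{ncusp}}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\nt}{\mathrm{nt}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sprod}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Remainder term of the Weyl law]{On the remainder term of the Weyl law for Chevalley groups other than $E_7$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

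\begin{abstract}
Let $X$ be a $d$-dimensional locally symmetric space attached to a simply connected simple Chevalley group $G$ and a congruence subgroup. Finis and Lapid proved the Weyl law for the cusp forms on $X$ with remainder $O(t^{d-\delta})$, for a small $\delta>0$. We obtain the remainder $O(t^{d-1}/\log t)$ when $G$ is not of type $A_1$, $A_2$, $E_7$ or $E_8$. The main new cases are $F_4$ and $E_6$, where $O(t^{d-1})$ was not known. For $E_7$ and $E_8$ the result is conditional on the functional equation of certain partial $L$-functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
On a compact Riemannian manifold $X$ of dimension $d$, the number of Laplace eigenvalues up to $t^2$ is
\[
\frac{\vol(X)}{(4\pi)^{d/2}\Gamma(\frac d2+1)}\,t^d+O(t^{d-1}),
\]
by a theorem of H\"ormander \cite{Ho}. In non-positive curvature B\'erard \cite{Be} reduced the remainder to $O(t^{d-1}/\log t)$, which is the best general bound known even for compact hyperbolic surfaces. The joint spectrum of the invariant differential operators on a compact locally symmetric space was treated by Duistermaat--Kolk--Varadarajan \cite{DKV}.

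For a non-compact locally symmetric space of finite volume, one considers the number $N_{X,\cusp}(t)$ of cusp forms with eigenvalue at most $t^2$. The trace formula counts these together with the Eisenstein series, and the problem is to show that the latter contribute little. Selberg \cite{Se} did this for congruence subgroups of $\SL_2(\Z)$. Lindenstrauss and Venkatesh \cite{LV} found the main term for congruence subgroups of split adjoint groups, as conjectured by Sarnak. Finis and Lapid \cite{FL} then proved that for every simply connected simple Chevalley group the remainder is $O(t^{d-\delta})$. Their $\delta>0$ comes from an amplification by Hecke operators. It is not made explicit, and they expect it to be small.

\subsection{}
Better remainders are known when the $L$-functions in the constant terms of Eisenstein series are under good control. Lapid and M\"uller \cite{LM} obtained $O(t^{d-1}(\log t)^{\max(n,3)})$ for $\SL_n$. Finis and Matz \cite{FM} obtained $O(t^{d-1})$, outside types $A_1$ and $A_2$, under the hypothesis (TWN+) on the winding numbers of intertwining operators. This hypothesis is proved in \cite{FL17} for $\GL_n$, for $G_2$, and, by Arthur's classification, for the quasi-split classical groups. For the other exceptional groups we know of no improvement on the exponent of \cite{FL}. Our result is the following.

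\begin{theorem}\label{thm: main}
Let $G$ be a simply connected simple Chevalley group which is not of type $A_1$, $A_2$, $E_7$ or $E_8$. Let $\Gamma$ be a congruence subgroup of $G(\Z)$, $X=\Gamma\backslash G(\R)/\K_\infty$ and $d=\dim X$. Then
\[
N_{X,\cusp}(t)=\frac{\vol(X)}{(4\pi)^{d/2}\Gamma(\frac d2+1)}\,t^d+O_\Gamma\Bigl(\frac{t^{d-1}}{\log t}\Bigr),\qquad t\ge2.
\]
\end{theorem}

Theorem \ref{thm: joint} is the corresponding statement for the joint spectrum. The essential point is to reach the exponent $d-1$ for $F_4$ and $E_6$. The logarithm is then gained as in B\'erard's work, by letting the support of the test function grow. The proof does not use Arthur's classification for any group.

In type $A_1$ the statement is false, because Selberg's formula has a second term of size $t\log t$. Type $A_2$ is excluded only by the geometric estimate that we quote; there the remainder $O(t^{d-1}\log^2t)$ is known \cite{FM}. We expect the theorem to hold for $E_7$ and $E_8$, but we have not been able to prove it. For these two groups we have only a conditional result.

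\begin{theorem}\label{thm: cond}
Let $G$ be simply connected of type $E_7$ or $E_8$. Assume that for every Levi subgroup $M$, every cuspidal representation $\pi$ of $M(\A)$ and every irreducible constituent $r$ of $\hat{\mathfrak g}/\hat{\mathfrak m}$, the function $L^S(s,\pi,r)$ has a functional equation in the sense of \S\ref{sec: FE}. Then the conclusion of Theorem \ref{thm: main} holds for $G$.
\end{theorem}

The hypothesis involves no bound on poles, conductors or order of growth, and no uniformity in $\pi$.

\subsection{}
The contribution of the continuous spectrum is governed by the zeros, in the right half-plane, of quotients $\prod_jL^S(js,\pi,r_j)/L^S(1+js,\pi,r_j)$. As in the work of Selberg and M\"uller \cite{Mu}, the Maass--Selberg relations and Jensen's formula control the zeros away from the imaginary axis. The difficulty lies with the zeros very close to the axis, or equivalently with the poles just to the left of it. We do not prove (TWN+) for $F_4$ or $E_6$. Three observations allow us to do without it.

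First, the small power saving of \cite{FL} suffices for the archimedean parameters near any finite set of hyperplanes. Having discarded those, we never meet a real pole of an Eisenstein series.

Second, the functional equation of the intertwining operators shows that an excess of poles of $L^S(s,\pi,r_j)$ near $s=0$ is repeated near $s=-1,-2,\dots$. It is therefore enough to know that there are few poles far to the left. This property depends only on almost all local components of $\pi$, so that weak functorial transfers can be used without any control of their ramification. The results of Shahidi \cite{Sh} and Cai--Friedberg--Kaplan \cite{CFK} then cover all but two of the relevant $L$-functions.

Third, the remaining two, of degree $16$ for $D_5\subset E_6$ and of degree $8$ for $C_3\subset F_4$, occur with a shifted argument in the constant terms of Eisenstein series on $E_6$ or $E_7$. The shift moves the dangerous poles into a region where square-integrability rules them out. The use of a larger group to control poles goes back to M\oe glin--Waldspurger \cite[Appendice]{MW89}. For $F_4$ we combine it with the theta correspondence and triality, which were applied to the spin $L$-function by Chenevier and Gan \cite{CG}. Their spin lifting would also serve here, but it relies on Arthur's classification.

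\subsection{}
In \S\ref{sec: review} we state the results on the trace formula that we need. In \S\ref{sec: winding} we reduce the estimation of winding numbers to a count of poles, and in \S\ref{sec: poles} we carry out this count. These two sections are the core of the paper. In \S\ref{sec: weyl} we bound the non-cuspidal spectrum and deduce the Weyl law.

\section{Review of Arthur's trace formula}\label{sec: review}

\subsection{}
We follow the notation of \cite{FL}, whose results are quoted by their numbers in the arXiv version. Every split reductive group over $\Q$ is equipped with a Chevalley model, a split maximal torus $T_0$, the standard maximal compact subgroup $\K=\K_\infty\prod_p\K_p$ and the principal congruence subgroups $\K(N)=\prod_p\K_p(N)$. Levi subgroups contain $T_0$. For $\lambda\in\aaa_{0,\C}^*$ we write $\lambda=\Re\lambda+\Im\lambda$ with $\Im\lambda\in\iii\aaa_0^*$. The ball of radius $t$ around $\mu$ in $\iii\aaa_0^*$ is $\ball_t(\mu)$, and $\ball_t=\ball_t(0)$. The letter $C$ denotes constants which may change from line to line.

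Throughout, $G$ is a simply connected simple Chevalley group of rank $\rk$, not of type $A_1$ or $A_2$, and $d=\rk+\abs{\Phi^+}$. We use the restriction on the type through the inequality
\begin{equation}\label{eq: dimU}
\dim U\ge3\quad\text{for every proper parabolic subgroup }P=M\ltimes U\text{ of }G.
\end{equation}

Let $C_R^\infty$ be the space of smooth bi-$\K_\infty$-invariant functions on $G(\R)$ supported within distance $R$ of the origin. The spherical transform $\sph$ identifies it with the space $\PW_R$ of $W$-invariant Paley--Wiener functions of type $R$. We have $f(e)=\mu_\pl(\sph f)$, where $\mu_\pl$ has a density $\beta(\lambda)$ proportional to
\begin{equation}\label{eq: planch}
\prod_{\alpha\in\Phi^+}\abs{\sprod\lambda{\alpha^\vee}}\tanh\bigl(\tfrac\pi2\abs{\sprod\lambda{\alpha^\vee}}\bigr).
\end{equation}
The parameter $\lambda$ of a unitary spherical representation satisfies $\norm{\Re\lambda}\le\norm\rho$ and $-\bar\lambda\in W\lambda$. Hence $\Re\lambda=0$ unless $\Im\lambda$ lies on a root hyperplane.

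By \cite[\S4.2]{FL} we may fix $g\in\PW_1$, non-negative on $\iii\aaa_0^*$, such that for $\mu\in\iii\aaa_0^*$ the function $g_\mu(\lambda)=\abs W^{-1}\sum_wg(\lambda-w\mu)$ is real on unitary parameters and
\begin{equation}\label{eq: special}
\abs{g_\mu(\lambda)}\ge1\quad\text{if }\norm{\Re\lambda}\le\norm\rho\text{ and }\Im\lambda\in\ball_1(\mu).
\end{equation}

\subsection{}
Fix a compact open subgroup $K$ of $G(\A_{\mathrm{fin}})$, on which implied constants may depend, and put $v_K=\abs{Z(\Q)\cap K}\vol(G(\Q)\backslash G(\A))/\vol K$. We identify $f\in C_R^\infty$ with its product with the idempotent of $K$. For $T\in\aaa_0$ let $\dT(T)=\min_{\alpha\in\Delta_0}\sprod\alpha T$.

Let $\JJ^T(f)$ be the integral of Arthur's modified kernel, a polynomial in $T$ of degree at most $\rk$. If $f\in C_R^\infty$ and $\dT(T)\ge C(1+R)$, then by \cite[\S\S2, 5]{FL}
\begin{equation}\label{eq: coarse}
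\JJ^T(f)-\tr R_\cusp(f)=\sum_{P/\sim}\frac1{\abs{W(M)}}\sum_{\pi\in\Pi_2(M)}\int_{\iii\aaa_M^*}\sph f(\lambda_\pi+\lambda)\sum_\varphi\norm{\Lambda^TE_P(\varphi,\lambda)}_2^2\,d\lambda.
\end{equation}
Here $\lambda_\pi$ is the parameter of $\pi_\infty$. The vector $\varphi$ runs over an orthonormal basis of the space $V_{P,\pi}=(\AF^2_{P,\pi})^{\K_\infty K}$ of invariant vectors in the representation induced from the $\pi$-isotypic discrete spectrum of $M$. For $P=G$ only the residual part of this space is taken.

If we replace $\sph f(\lambda_\pi+\lambda)$ in \eqref{eq: coarse} by the value of a test function at $\Im\lambda_\pi+\lambda$, we get a positive measure $\nu^T_\ncusp$ on $\iii\aaa_0^*/W$. It increases when $K$ is made smaller. Let $\nu_\temp$ and $\nu_\nt$ count the points $\Im\lambda_\pi$ for the $\K_\infty K$-invariant cusp forms on $G$ which are tempered, respectively non-tempered, at infinity. We view all three as $W$-invariant measures on $\iii\aaa_0^*$. By \cite[Lemma 5.3]{FL},
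\begin{equation}\label{eq: local}
\nu_\temp(\ball_1(\mu))\ll(1+\norm\mu)^{d-\rk},\qquad \nu_\nt(\ball_t)\ll t^{d-2}\quad(t\ge1).
\end{equation}
By \cite[Proposition 5.5]{FL} there is $0<\delta\le\frac12$, fixed from now on, such that
\begin{equation}\label{eq: FLamp}
\nu^T_\ncusp(\ball_1(\mu))\ll(1+\norm T)^\rk(1+\norm\mu)^{d-\rk-\delta}\qquad(\dT(T)\ge C).
\end{equation}

\subsection{}
We need two results on the geometric side. The first is that
\begin{equation}\label{eq: FM}
\abs{\JJ^T(f)-v_Kf(e)}\ll(1+\norm T)^\rk\int_{\iii\aaa_0^*}\abs{\sph f(\lambda)}(1+\norm\lambda)^{d-\rk-\frac43}\,d\lambda
\end{equation}
for $f\in C_2^\infty$ and all $T\in\aaa_0$. Indeed, \cite[Theorem 3.7]{FM}, in the form recorded in \cite[Theorem 5.1]{FL}, gives this for $\dT(T)\ge C$ with the weight $\beta(\lambda)D(\lambda)^{-1}\log^\rk(2+\norm\lambda)$, where $D$ is an explicit function. Its definition shows that $\beta/D\ll(1+\norm\lambda)^{d-\rk-u/2}\log(2+\norm\lambda)$. Here $u=\min\dim U\ge3$ for classical $G$ and $u=2\rk\ge4$ for exceptional $G$. The bound extends to all $T$ because $\JJ^T(f)$ is a polynomial of degree at most $\rk$.

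For the second, let
\[
I^T(f)=\int_{G(\Q)\backslash G(\A)_{\le T}}\ \sum_{\gamma\in G(\Q)\setminus Z(\Q)}f(x^{-1}\gamma x)\,dx,
\]
where the domain is the usual compact truncation of $G(\Q)\backslash G(\A)$. Its complement has volume $O(e^{-\dT(T)})$. By \cite[Theorems 3.1 and 5.1]{FL16} there is a seminorm $\sn(f)=\sum_i\norm{f*X_i}_1$, with finitely many invariant differential operators $X_i$, such that for $\dT(T)\ge C$ and $f$ of arbitrary compact support
\begin{equation}\label{eq: naive}
\begin{aligned}
\abs{I^T(f)}&\le\sn(f)(1+\norm T)^C,\\
\abs{\JJ^T(f)-v_Kf(e)-I^T(f)}&\le\sn(f)(1+\norm T)^Ce^{-\dT(T)}.
\end{aligned}
\end{equation}

\subsection{}\label{sec: FLM}
We also use the spectral expansion of Finis--Lapid--M\"uller \cite[Theorem 3 and Corollary 1]{FLM}. For a certain point $T_*\in\aaa_0$, the difference $\JJ^{T_*}(f)-\tr R_{\mathrm{disc}}(f)$ is a fixed finite linear combination of integrals
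\begin{equation}\label{eq: FLM}
\int_{\iii(\aaa_M^*)^w}\tr\bigl(\Delta(\lambda)M(P,w)I_P(f,\lambda)\bigr)\,d\lambda,\qquad P=M\ltimes U\ne G,\quad w\in W(M).
\end{equation}
The operator $M(P,w)$ is unitary and maps the $\pi$-isotypic part to the $w\pi$-isotypic part. The operator $\Delta(\lambda)$ preserves each $V_{P,\pi}$. It is a product of unitary intertwining operators and of $m=\dim(\aaa_M^*)^w$ logarithmic derivatives of intertwining operators between adjacent parabolic subgroups. The $i$-th of these depends only on $\sprod\lambda{\beta_i^\vee}$, and the co-roots $\beta_1^\vee,\dots,\beta_m^\vee$ are linearly independent. Finally, the trace norm of $R_{\mathrm{disc}}(f)$ and the integral of the trace norm of $\Delta(\lambda)I_P(f,\lambda)$ are bounded by seminorms of the same form as $\sn(f)$.

\section{Winding numbers in co-rank one}\label{sec: winding}

\subsection{}
In this section $H$ is any split connected reductive group over $\Q$, and $P=M\ltimes U$ is a maximal parabolic subgroup with opposite $\bar P=M\ltimes\bar U$. Let $\Phi_U$ be the set of roots in $U$. Fix $\chi\in X^*(M)$ with $\sprod\chi{\gamma^\vee}>0$ for all $\gamma\in\Phi_U$. For $j\ge1$ let $r_j$ be the subrepresentation of $\hat M$ on $\hat{\mathfrak h}$ whose weights are the co-roots $\gamma^\vee$ with $\sprod\chi{\gamma^\vee}=j$. Fix an even integer $N$, and let $S$ consist of $\infty$ and the primes dividing $N$.

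Let $\pi$ be a unitary cuspidal representation of $M(\A)$, unramified outside $S$, with Satake parameters $t(\pi_p)$. We impose no condition on its central character. Put
\[
L_j(s)=L^S(s,\pi,r_j),\qquad c_j(s)=\frac{L_j(s)}{L_j(1+s)},\qquad c(s)=\prod_jc_j(js).
\]
These functions are meromorphic on $\C$ \cite{La}. As the $\pi_p$ are unitary, there is $B\ge1$, independent of $\pi$, such that the Euler products converge absolutely and $\abs{\log L_j(s)}\le1$ for $\Re s\ge B$. By the Gindikin--Karpelevich formula, the intertwining operator from $I_P(\pi\otimes\abs\chi^s)$ to $I_{\bar P}(\pi\otimes\abs\chi^s)$ is given on $\K^S$-fixed vectors by
\[
\MM(s)=c(s)\bigotimes_{v\in S}\MM_v(s).
\]
We realize induced representations on $\K$. Then $\MM(s)$ is unitary for $\Re s=0$.

Let $\vartheta=\vartheta(\pi)$ be the real number for which the central character of $\pi\otimes\abs\chi^{-\iii\vartheta}$ is trivial on $A_M\cap H^{\mathrm{der}}(\R)$. It can be read off from any non-zero $r_j$:
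\begin{equation}\label{eq: theta}
p\mapsto p^{\iii j\vartheta\dim r_j}\det r_j(t(\pi_p))\quad\text{is a Dirichlet character.}
\end{equation}

We will use the following test vectors. For $p\mid N$ take a principal congruence subgroup $\Omega\ne\K_p$ of $\K_p$ such that $\pi_p$ has a unit vector $\xi$ fixed by $\Omega\cap M(\Q_p)$. Let $f_p$ and $f_p'$ be the sections supported in $P(\Q_p)\Omega$ and $\bar P(\Q_p)\Omega$ which equal $\xi$ on $\Omega$. The Iwahori factorization of $\Omega$ gives $\MM_p(s)f_p(e)=\vol(\bar U(\Q_p)\cap\Omega)\xi$. Hence
\begin{equation}\label{eq: bigcell}
\sprod{\MM_p(s)f_p}{f_p'}\text{ is a positive constant depending only on }\Omega.
\end{equation}
This does not require $P$ to be maximal.

\begin{lemma}\label{lem: holo}
In the region $\Re s\ge0$, $\abs{\Im s+\vartheta}\ge1$, both $\MM(s)$ and $c(s)$ are holomorphic, and $\norm{\MM(s)}\le e^{C_0\Re s}$. The constant $C_0$ does not depend on $\pi$.
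\end{lemma}

\begin{proof}
Let $\varphi$ be a $\K$-finite unit vector, and let $s$ be a regular point in the region with $x=\Re s>0$. The Maass--Selberg relation \cite[\S4]{Ar80} computes the square norm of the truncated Eisenstein series. Its positivity gives
\[
0\le\frac{e^{2bx}-e^{-2bx}\norm{\MM(s)\varphi}^2}{2x}+\frac{\norm{\MM(s)\varphi}}{\abs{\Im s+\vartheta}},
\]
where $b>0$ is fixed by the choice of a truncation parameter invariant under the opposition involution. So $y=e^{-2bx}\norm{\MM(s)\varphi}$ satisfies $y^2\le1+2xy$, whence $y\le1+2x\le e^{2x}$. This proves the bound, and with it the holomorphy of $\MM(s)$.

Choose smooth sections $f_\infty$ and $f'_\infty$ supported near the identity cosets of $P(\R)$ and $\bar P(\R)$. Then $\sprod{\MM_\infty(s)f_\infty}{f_\infty'}$ is an integral over a compact set. It is entire, and by shrinking the supports it can be made non-zero at any given point. Together with \eqref{eq: bigcell}, this shows that $c(s)$ is holomorphic wherever $\MM(s)$ is.
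\end{proof}

\subsection{}
Let $\FF_M$ be the set of unitary cuspidal representations $\pi$ of $M(\A)$ which have a non-zero vector fixed by $M(\A)\cap\K_\infty\K(N)$ and for which $\pi_\infty$ is tempered. Write $\mu\in\iii\aaa_0^*$ for the parameter of $\pi_\infty$, and put $\ell=\log(2+\norm\mu)$.

\begin{definition}
We say that $\pi\in\FF_M$ is \emph{$\kappa$-separated} if $\abs\vartheta\ge\kappa$ and $\abs{\sprod\mu{\gamma^\vee}}\ge\kappa$ for all $\gamma\in\Phi_U$.
\end{definition}

For an interval $I$ and $Y\ge1$ let $I_Y=\{s:\Re s\in I,\ \abs{\Im s}\le Y\}$. Let $n(F,I_Y)$ be the total number of zeros and poles of a meromorphic function $F$ in $I_Y$, and let $n_\infty(F,I_Y)$ be the number of poles, both with multiplicity. \emph{In the rest of this section $\pi\in\FF_M$ is $\kappa$-separated, with $\kappa$ sufficiently large in terms of $H$, $\chi$ and $Y$. Implied constants may depend on $H$, $\chi$, $Y$ and $N$, but not on $\pi$.}

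Up to a positive constant, $\MM_\infty(s)$ acts on the spherical vector by
\[
c_\infty(s)=\prod_{\gamma\in\Phi_U}\frac{\Gamma_\R(\sprod{\mu+s\chi}{\gamma^\vee})}{\Gamma_\R(1+\sprod{\mu+s\chi}{\gamma^\vee})},\qquad\Gamma_\R(s)=\pi^{-s/2}\Gamma(\tfrac s2).
\]
This function has no zeros or poles in the horizontal strip $\R_{Y+1}$. From Lemma \ref{lem: holo}, from \eqref{eq: bigcell} with $\Omega=\K_p(N)$, and from Stirling's formula we get
\begin{equation}\label{eq: updown}
c_\infty(s)c(s)\ll1\ \text{ on }[0,B+1]_{Y+1},\qquad-\log\abs{c_\infty(s)c(s)}\ll\ell\ \text{ on }\{B\}_{Y}.
\end{equation}

Let $V=I_P(\pi)^{\K_\infty\K(N)}$ and $q=\dim V\ge1$. Let $\phi(s)$ be the determinant of $\MM(s)|_V$ with respect to orthonormal bases. By unitarity,
\begin{equation}\label{eq: refl}
\phi(s)\overline{\phi(-\bar s)}=1.
\end{equation}

\begin{lemma}\label{lem: det}
We have $q\ll1$ and $\phi=(c_\infty c)^q\,\Xi$, where $\Xi(s)=\prod_{p\mid N}\Xi_p(p^{-s})$ with non-zero rational functions $\Xi_p$ of degree $O(1)$. In particular, $n(\Xi,\R_Y)\ll1$.
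\end{lemma}

\begin{proof}
Let $p\mid N$. Embed $\pi_p$ in a representation induced from an unramified twist $\sigma_\nu$ of a supercuspidal representation. Since the level is fixed, $\sigma$ may be taken from a finite set. This bounds $q$.

The operator $\MM_p(s)$ is the restriction, to a subspace independent of $s$, of an intertwining operator for $\sigma_{\nu+s\chi}$. On $\K_p(N)$-fixed vectors the latter is one of finitely many matrices of rational functions on a torus of unramified characters \cite[Th\'eor\`eme IV.1.1]{Wal}. It is regular at $\nu+s\chi$ for $\Re s$ large. Its restriction to the line $\nu+s\chi$ is therefore a matrix of polynomials in $p^{-s}$ divided by a common non-zero polynomial, all of bounded degree. The lemma follows on taking determinants.
\end{proof}

\begin{proposition}\label{prop: right}
For every $j$ and every $\eta>0$ the following hold.
\begin{enumerate}
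\item $n(L_j,[\eta,\infty)_Y)\ll_\eta\ell$.
\item The function $m_j(s)=c_j(s)\overline{c_j(-\bar s)}$ satisfies $n(m_j,\R_Y)\ll1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Jensen's formula and \eqref{eq: updown} give $n(c,[\eta,B]_Y)\ll_\eta\ell$. By \eqref{eq: refl} and Lemma \ref{lem: det}, the function $c(s)\overline{c(-\bar s)}$ has $O(1)$ zeros and poles in $\R_Y$.

To separate the factors of $c$ we use the auxiliary groups of Shahidi \cite{Sh} and Arthur \cite{Ar99}. Suppose that $r_k\ne0$. Let $H_k$ be the split group with maximal torus $T_0$ whose co-roots are those $\gamma^\vee$ for which $k$ divides $\sprod\chi{\gamma^\vee}$. Then $M$ is a maximal Levi subgroup of $H_k$, and the function $c$ for $H_k$ is $\prod_{k\mid j}c_j(js)$. The two estimates above apply to this product, for every $Y$ and $\eta$. By descending induction on $k$ they apply to each $c_k$. This proves (2). Part (1) follows from $L_j(s)=c_j(s)c_j(s+1)\cdots c_j(s+b-1)L_j(s+b)$ with $b=\lceil B\rceil$.
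\end{proof}

\subsection{}
We now cross the imaginary axis.

\begin{definition}
We call $L_j$ \emph{tame} if, for all sufficiently negative $x$, it has at most $2\dim r_j$ zeros and poles in the strip $x\le\Re s\le x+1$.
\end{definition}

How negative $x$ has to be may depend on $\pi$ in an arbitrary way. Thus tameness is unaffected by changing finitely many Euler factors. It nevertheless implies a uniform estimate.

\begin{proposition}\label{prop: tame}
If $L_j$ is tame, then $n(L_j,[-\frac14,0]_Y)\ll\ell$.
\end{proposition}

\begin{proof}
Write $\tilde F(s)=\overline{F(\bar s)}$. For every integer $k\ge1$,
\[
\frac{L_j(s)}{L_j(s-k)}=\prod_{i=1}^k\frac1{c_j(s-i)}=\prod_{i=1}^k\frac{\tilde c_j(i-s)}{m_j(s-i)}=\frac{\tilde L_j(1-s)}{\tilde L_j(k+1-s)}\prod_{i=1}^k\frac1{m_j(s-i)}.
\]
We count zeros and poles in $[-\frac14,0]_Y$. The integer translates of this rectangle are disjoint. So by Proposition \ref{prop: right}(2) the last product contributes $O(1)$, uniformly in $k$. By Proposition \ref{prop: right}(1), $\tilde L_j(1-s)$ contributes $O(\ell)$. If $k$ is large enough in terms of $\pi$, then $\tilde L_j(k+1-s)$ contributes nothing and $L_j(s-k)$ contributes at most $2\dim r_j$.
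\end{proof}

\begin{proposition}\label{prop: wind}
Let $j_0$ be the largest $j$ with $r_j\ne0$, and let $Y=2j_0$. Suppose that
\begin{equation}\label{eq: P}
n_\infty(L_j,[-\tfrac14,0]_Y)\ll\ell
\end{equation}
for all $j$. Then
\begin{equation}\label{eq: wind}
\int_{-1}^1\norm{\MM(\iii u)^{-1}\MM'(\iii u)|_V}\,du\ll\ell.
\end{equation}
\end{proposition}

\begin{proof}
Put $\psi(s)=e^{-qC_0s}\phi(s)$. By Lemma \ref{lem: holo}, $\psi$ is holomorphic and bounded by $1$ on the rectangle $\mathcal R=[0,B+1]_2$. It has modulus $1$ on the left side of $\mathcal R$.

The operator $A(u)=\MM(\iii u)^{-1}\MM'(\iii u)|_V$ is hermitian. Differentiating the inequality $\norm{\MM(x+\iii u)v}^2\le e^{2C_0x}\norm v^2$ at $x=0$, where it is an equality, we find $A(u)\le C_0$. Therefore
\[
\norm{A(u)}\le C_0+\tr(C_0-A(u))=C_0-\frac{\psi'}{\psi}(\iii u).
\]
It remains to bound the variation of the argument of $\psi$.

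We claim that $\psi$ has $O(\ell)$ zeros in $\mathcal R$. For the zeros with $\Re s\ge1/(4j_0)$ this follows from Lemma \ref{lem: det} and Proposition \ref{prop: right}. By \eqref{eq: refl}, the others correspond to poles of $\phi$ in $[-1/(4j_0),0]_2$. These come from poles of $\Xi$, zeros of $L_j(1+js)$ or poles of $L_j(js)$. The three kinds are bounded by Lemma \ref{lem: det}, Proposition \ref{prop: right} and \eqref{eq: P}, respectively.

Next we find a point where $\psi$ is not too small. By \eqref{eq: updown} we have $\abs{\Xi(\iii u)}\gg1$ for $\abs u\le1$. For fixed $p$ and $x$,
\[
\frac12\int_{-1}^1\log\abs{p^{-x-\iii u}-z}\,du=\log(1+\abs z)+O(1)
\]
uniformly in $z\in\C$. Factoring the $\Xi_p$, we see that the means of $\log\abs\Xi$ over the segments $\{0\}_1$ and $\{B\}_1$ differ by $O(1)$. So $\abs{\Xi(s_0)}\gg1$ for some $s_0\in\{B\}_1$. Then $-\log\abs{\psi(s_0)}\ll\ell$ by \eqref{eq: updown}.

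Identify the interior of $\mathcal R$ with the unit disc by a fixed conformal map. It extends analytically across the open left side, which goes to an arc $J$. Write $\psi=be^{-F}$, where $b$ is a Blaschke product of degree $O(\ell)$ and $\Re F\ge0$. The argument of $b$ has total variation $O(\ell)$ on the circle. The function $\Re F$ vanishes on $J$, so it is the Poisson integral of a positive measure supported outside $J$. This measure has mass $O(\Re F(s_0))=O(\ell)$. Hence $F'\ll\ell$ on the compact subarc of $J$ corresponding to $[-\iii,\iii]$, and the proposition follows.
\end{proof}

\section{Poles of $L$-functions near the imaginary axis}\label{sec: poles}

We return to $G$. Let $M\subset L$ be standard Levi subgroups whose sets of simple roots differ by a single root $\beta$. We apply \S\ref{sec: winding} with $H=L$ and with $\chi$ the fundamental weight $\varpi_\beta$. Call $\mu\in\iii\aaa_0^*$ \emph{$\kappa$-regular} if
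\[
\abs{\sprod\mu X}\ge\kappa\quad\text{for all }X\in X_*(T_0)\text{ with }0<\norm X\le\kappa.
\]
The number $\vartheta$ is a fixed non-zero multiple of $\sprod\mu{\sum_{\gamma\in\Phi_U}\gamma^\vee}$. So $\pi$ is as separated as we wish once its parameter is $\kappa$-regular with $\kappa$ large.

\begin{theorem}\label{thm: wind}
Suppose that $G$ is not of type $E_7$ or $E_8$, or that the hypothesis of Theorem \ref{thm: cond} holds. There is $\kappa$, depending only on $G$, such that \eqref{eq: wind} holds for all pairs $M\subset L$ and all $\pi\in\FF_M$ with $\kappa$-regular parameter.
\end{theorem}

By Proposition \ref{prop: wind} we have to prove \eqref{eq: P}. This takes up the present section.

\subsection{}\label{sec: FE}
Let $F$ be an Euler product of degree $n$ which converges absolutely in a right half-plane and is meromorphic on $\C$. We say that $F$ \emph{has a functional equation} if
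\[
F(s)=\gamma(s)F^\vee(1-s)\prod_{i=1}^n\frac{\Gamma_\R(1-s+b_i)}{\Gamma_\R(s+a_i)}.
\]
Here $F^\vee$ is another such Euler product, $a_i,b_i\in\C$, and $\gamma$ is a finite product of non-zero rational functions of $p^{-s}$, for various primes $p$. The property is preserved by shifts of $s$, by products, and by changing finitely many Euler factors. It implies that $F$ has no poles and at most $n$ zeros in the strip $x\le\Re s\le x+1$, for $x$ sufficiently negative.

Thus $L_j$ is tame if it has a functional equation, and then \eqref{eq: P} holds by Proposition \ref{prop: tame}. This proves Theorem \ref{thm: wind} under the hypothesis of Theorem \ref{thm: cond}. For the rest of the section $G$ is not of type $E_7$ or $E_8$. We use two known results.

\begin{enumerate}
\item[(Sh)] If all simple factors of $M$ are of type $A$, then each $L_j$ has a functional equation, for any $H$ as in \S\ref{sec: winding}. Indeed, cuspidal representations of $M(\A)$ are then globally generic, and \cite[Theorem 3.5]{Sh} applies. This includes the standard, Rankin--Selberg, and twisted exterior and symmetric square $L$-functions of general linear groups.
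\item[(CFK)] Every automorphic representation of a split symplectic or general spin group has a weak transfer to $\GL_n$ with respect to the standard representation of the dual group \cite[Theorem 0.1]{CFK}.
\end{enumerate}
Recall also that an automorphic representation of $\GL_n$ is a constituent of a representation induced from cuspidal data, possibly non-unitary.

We will pull back representations along morphisms $\iota:M_1\to M_2$ of split reductive groups over $\Z$ with central kernel and normal image. If $\pi_2$ is automorphic (respectively unitary cuspidal) and unramified outside $S$, then there is a representation $\pi_1$ of $M_1(\A)$ with the same properties such that $t(\pi_{1,p})=\hat\iota(t(\pi_{2,p}))$ for all $p\notin S$. Indeed, $M_2(\A)=M_2(\Q)M_2(\R)M_2(\hat\Z)$, so $\pi_2$ has a $\K^S$-fixed vector $\varphi$ with $\varphi(e)\ne0$. Then $\varphi\circ\iota$ is a non-zero Hecke eigenform with the required eigenvalues. (If $\pi_2$ is only a subquotient of the space of automorphic forms, take for $\varphi$ any eigenform with the same eigenvalues.)

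\subsection{}
Let $L_1$ be the simple factor of $L^{\mathrm{der}}$ containing $\beta$, and let $M_1=M\cap L_1$. The functions $L_j$ do not change when $\pi$ is pulled back to $M_1$. By (Sh) we may assume that $M_1$ has a factor which is not of type $A$. Then either $L_1$ is classical, or $L=G$ and the pair $(G,M)$ is of type $(F_4,B_3)$, $(F_4,C_3)$ or $(E_6,D_5)$.

Suppose that $L_1$ is classical. If it is symplectic, then $M_1=\GL_k\times\Symp_{2l}$. If it is a spin group, then $M_1$ is a subgroup of $\GL_k\times\GSpin_l$ with the same derived group, and our representation occurs in the restriction of a cuspidal representation of the larger group \cite[Theorem 4.14]{HS}. In both cases we obtain a cuspidal representation $\tau\otimes\pi_0$. Up to finitely many Euler factors, the $L$-function of $r_1$ is the tensor product $L$-function of $\tau$ with $\pi_0$ or its dual, and that of $r_2$ is a twisted exterior or symmetric square $L$-function of $\tau$ (see \cite{As} for the spin groups). There are no further $r_j$. Both functions have a functional equation, by (CFK) and (Sh).

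In the three exceptional cases $\hat G$ is adjoint. Hence $r_1$ is faithful, and it identifies $\hat M$ with the group generated by the scalars and the image of $\hat M^{\mathrm{der}}$.

Consider $(F_4,B_3)$. Here $\hat M=\GSp_6(\C)$, so $M=\GSpin_7$. The representation $r_2$ is the similitude character $\nu$, which gives a Hecke $L$-function $L^S(s,\omega)$. Moreover $r_1\oplus\std=\wedge^3\otimes\nu^{-1}$. Let $\Pi$ be a weak transfer of $\pi$ to $\GL_6$. Up to finitely many factors,
\[
L^S(s,\pi,r_1)=L^S(s,\Pi,\wedge^3\otimes\omega^{-1})/L^S(s,\Pi).
\]
The twisted exterior cube is the representation $r_1$ for the Levi subgroup $M'$ of type $A_5$ in $E_6$. Pull the cuspidal data of $\Pi\otimes\omega$ back to a Levi subgroup $M''$ of $M'$. Under $\hat M''$ the exterior cube decomposes into representations $r_j$ attached to Levi subgroups of $E_6$ in which $M''$ is maximal. So the numerator has a functional equation by (Sh), as does the denominator. The quotient has at most $20+6\le2\cdot14$ zeros and poles in each strip far to the left, and is therefore tame.

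\subsection{}
Consider $(E_6,D_5)$. Only $r_1$ occurs, so $c=c_1$. We use Bourbaki's numbering, and by symmetry we may take $\beta=\alpha_6$. Embed $G$ in the simply connected group $H$ of type $E_7$. Let $P'=M'\ltimes U'$ be the standard parabolic subgroup of $H$ whose Levi part has simple roots $\alpha_1,\dots,\alpha_5$. Since $\alpha_7$ is orthogonal to these roots, $M'=M\times\alpha_7^\vee(\GL_1)$. Put $\pi'=\pi\otimes1$ and $\lambda=x\varpi_6+y\varpi_7$.

Group the roots in $U'$ by their coefficients at $(\alpha_6,\alpha_7)$. There are four classes. Each gives an intertwining operator of co-rank one, with the following unramified factor:
\[
\begin{array}{c|cccc}
\text{coefficients}&(0,1)&(1,1)&(2,1)&(1,0)\\ \hline
\text{number of roots}&1&16&10&16\\
\text{factor}&\zeta^S(y)/\zeta^S(1+y)&c(x+y)&c^\dagger(2x+y)&c(x)
\end{array}
\]
Here $c^\dagger(s)=L^S(s,\pi',r^\dagger)/L^S(1+s,\pi',r^\dagger)$ for a representation $r^\dagger$ of dimension $10$. The second and fourth classes give the same function because they differ by $\alpha_7^\vee$, on which $\pi'$ is trivial. In the last three classes every co-root, and also the sum of the co-roots, has non-zero projection to $X_*(T_0)$ along $\alpha_7^\vee$. Hence $\pi'$ is separated for the three corresponding Levi subgroups of $H$, and \S\ref{sec: winding} applies to them.

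\begin{lemma}\label{lem: E6}
The function $F(x)=c(x)c(x+1)c^\dagger(2x+1)$ has no pole in $[-\frac14,0]_Y$.
\end{lemma}

\begin{proof}
Let $f\in I_{P'}(\pi')$ and $f'\in I_{\bar P'}(\pi')$ be as in \eqref{eq: bigcell} for $p\mid N$, and spherical at all other places. The cuspidal constant terms of $E(f,\lambda)$ are sums of Weyl translates of the functions $M_{Q|P'}(\lambda)f$, where $Q$ runs over the parabolic subgroups with Levi part $M'$. Each $M_{Q|P'}(\lambda)$ is the product of the operators in an initial or a final segment of the table. The singularities of $E(f,\lambda)$ and of its residues are those of the cuspidal constant terms \cite[I.4.10, IV.1]{MW}.

The first operator in the table has a simple pole at $y=1$. Thus $\mathcal E(x)=\operatorname{Res}_{y=1}E(f,\lambda)$ is a meromorphic family of automorphic forms, and only the non-empty initial segments contribute to its constant terms. By Lemma \ref{lem: holo}, the second and third operators are holomorphic for $y=1$ and $x\in[-\frac14,0]_Y$. So in this rectangle only the term $Q=\bar P'$ can be singular. By \eqref{eq: bigcell},
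\[
\operatorname{Res}_{y=1}\sprod{M_{\bar P'|P'}(\lambda)f}{f'}
\]
is $F(x)$ times a non-zero constant and a product of Gamma quotients without zeros or poles there.

Suppose that $F$ has a pole at $x_0$ in the rectangle. Then so does $\mathcal E$. Its leading Laurent coefficient is a non-zero automorphic form with a single cuspidal exponent. With respect to $\bar P'$, the real part of this exponent is $\xi=(\Re x_0)\varpi_6+\varpi_7$. Normalizing the roots to have square length $2$, we have
\[
(\varpi_6,\varpi_6)=4,\qquad(\varpi_6,\varpi_7)=2,\qquad(\varpi_7,\varpi_7)=\tfrac32.
\]
So $(\xi,\varpi_6)>0$ and $(\xi,\varpi_7)>0$. By Langlands's criterion \cite[I.4.11]{MW} the form is square-integrable, and hence its Casimir eigenvalue is real.

On the other hand, the parameter $\mu'$ of $\pi'_\infty$ vanishes on $\alpha_7^\vee$, so its projection to $\iii\aaa_{M'}^*$ is $\iii\vartheta\varpi_6$. The infinitesimal character of the form is $\mu'+x_0\varpi_6+\varpi_7$. The imaginary part of the Casimir eigenvalue is therefore $2(\vartheta+\Im x_0)(\xi,\varpi_6)$. This is non-zero since $\abs\vartheta>Y$, a contradiction.
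\end{proof}

It follows that the poles of $L^S(x,\pi,r_1)=c(x)L^S(1+x,\pi,r_1)$ in $[-\frac14,0]_Y$ are accounted for by the zeros of $c(x+1)c^\dagger(2x+1)$ and the poles of $L^S(1+x,\pi,r_1)$. All the arguments here have real part at least $\frac12$. So Proposition \ref{prop: right} gives \eqref{eq: P}.

\subsection{}
Finally, consider $(F_4,C_3)$. Here $\hat M=\GSpin_7(\C)$, $M=\GSp_6$ and $r_1=\spin$. The representation $r_2$ is a twist of the seven-dimensional standard representation. Its $L$-function has a functional equation by (CFK) for $\Symp_6$. To treat $r_1$ we use the following consequence of the theory of theta lifts.

\begin{lemma}\label{lem: theta}
Let $\pi$ be a unitary cuspidal representation of $\GSp_6(\A)$, unramified outside $S$. There are $m\in\{4,5,6\}$ and an automorphic representation $\sigma$ of the split group $\GSO_{2m}(\A)$ with the following properties. It is unramified outside $S$, it is unitary cuspidal if $m>4$, and for $p\notin S$ the matrices $\spin^\pm(t(\sigma_p))$ are conjugate to
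\[
\spin(t(\pi_p))\otimes\diag(p^{\frac{k-1}2},p^{\frac{k-3}2},\dots,p^{\frac{1-k}2}),\qquad k=2^{m-4}.
\]
\end{lemma}

\begin{proof}
Consider the similitude theta lifts of $\pi$ to the groups $\GSO_{2m}$, normalized as in \cite{HK} so that they preserve the central character. Let $m\ge4$ be minimal with a non-zero lift. By Rallis's tower theorem \cite{Ra84}, we have $m\le6$, and the lift is cuspidal if $m>4$.

For $p\notin S$, the $\Symp_6(\Z_p)$-fixed vectors of the Weil representation are generated under the orthogonal group by the characteristic function of $\Lambda^3$, where $\Lambda=\Z_p^{2m}$ \cite[Ch.~5]{MVW}. (Recall that $2\in S$.) So the lift is non-zero for some data unramified outside $S$. Let $\sigma$ be a $\K^S$-spherical irreducible constituent of the representation generated by the resulting form.

By \cite{Ra82}, the image of $t(\sigma_p)$ in $\SO_{2m}(\C)$ has the eigenvalues of $\std(t(\pi_p))$ together with $p^i$, $\abs i\le m-4$. The half-spin representations restrict to $\Spin_7\times\Spin_{2m-7}$ as the tensor product of the spin representations. This gives the asserted formula up to a scalar $z_p$, and $z_p^2=1$ by the equality of central characters.

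The sign is fixed by Eichler's commutation relation for the Hecke operators of similitude $p$ (cf.~\cite[Kap.~IV]{Fr}), which we recall. Applied to the characteristic function of $\Lambda^3$, these operators give functions supported on the triples whose reduction spans a totally isotropic subspace of $\Lambda/p\Lambda$, of dimension $3-e$, say. Up to positive constants, the values on the orthogonal and on the symplectic side are
\[
\prod_{i=1}^{m-4+e}(1+p^i)\qquad\text{and}\qquad\sum_{i=0}^e\binom ei_{\!p}\,p^{i(m-3)+i(i-1)/2}=\prod_{i=m-3}^{m-4+e}(1+p^i).
\]
The first counts the Lagrangian subspaces in one family which contain the given subspace. The second is a sum over the subspaces of the space of relations of the triple modulo $p$. Their ratio does not depend on $e$. Hence $\tr\spin^\pm(t(\sigma_p))$ is a positive multiple of $\tr\spin(t(\pi_p))$.

If the latter trace is non-zero, we get $z_p=1$. Otherwise, write the eigenvalues of $\spin(t(\pi_p))$ as $x_0\prod_{i\in I}x_i$ with $I\subset\{1,2,3\}$. The trace is $x_0\prod_{i=1}^3(1+x_i)$, so one of $x_1,x_2,x_3$ is $-1$. The eigenvalues are then stable under negation, and the sign is immaterial.
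\end{proof}

Write $F(s)=L^S(s,\pi,\spin)$, and take $\sigma$ as in the lemma. If $m=4$ we argue as in \cite{CG}. A half-spin representation is an isogeny $\GSpin_8(\C)\to\GSO_8(\C)$. Pull $\sigma$ back along the dual isogeny $\GSpin_8\to\GSO_8$. The standard $L$-function of the result is $F$, so $F$ has a functional equation by (CFK).

If $m=5$ or $6$, let $H$ be simply connected of type $E_{m+1}$, and let $M_H$ be a maximal Levi subgroup of type $D_m$. The representation $r_1$ of $\hat M_H$ is faithful, and its image is that of a half-spin representation of $\GSpin_{2m}(\C)$. This gives an isogeny $M_H\to\GSO_{2m}$. Pull $\sigma$ back to a unitary cuspidal representation $\sigma'$ of $M_H(\A)$, unramified outside $S$. By \eqref{eq: theta} and Lemma \ref{lem: theta} we have $\vartheta(\sigma')=\vartheta(\pi)$. After cancellation, the function $c(s)$ for $\sigma'$ is
\[
\frac{F(s-\frac12)}{F(s+\frac32)}\quad(m=5),\qquad\frac{F(s-\frac32)}{F(s+\frac52)}\cdot\frac{L^S(2s,\omega)}{L^S(1+2s,\omega)}\quad(m=6),
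\]
with a unitary Hecke character $\omega$.

Lemma \ref{lem: holo} requires no information on the components of $\sigma'$ in $S$. Apply it at $s=w+\frac{k-1}2$ with $w\in[-\frac14,0]_Y$. For $m=6$ the Hecke $L$-functions are then in their domain of absolute convergence. We conclude that $F(w)/F(w+k)$ is holomorphic on $[-\frac14,0]_Y$. Hence, by Proposition \ref{prop: right} for $\pi$,
\[
n_\infty(F,[-\tfrac14,0]_Y)\le n_\infty(F,[k-\tfrac14,k]_Y)\ll\ell.
\]
This proves \eqref{eq: P} in the last case and completes the proof of Theorem \ref{thm: wind}.

\section{The non-cuspidal spectrum and Weyl's law}\label{sec: weyl}

In this section $G$ is as in Theorem \ref{thm: wind}.

\subsection{}
Fix $\kappa$ as in that theorem, larger than the lengths of the co-roots. Let $\mathcal G\subset\iii\aaa_0^*$ be the set of $\kappa$-regular points. It is $W$-invariant and does not meet the root hyperplanes. Its complement lies within bounded distance of a finite $W$-invariant union $\mathcal Z$ of hyperplanes.

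\begin{lemma}\label{lem: spec}
Let $K=\K(N)$, $t\ge2$, $f\in C_2^\infty$ and $h=\sph f$. Suppose that for $\norm{\Re\lambda}\le\norm\rho$ we have $h(\lambda)\ll1$, and that $h(\lambda)\ll_n(1+\norm\lambda)^{-n}$ for all $n$ if in addition $\Im\lambda\notin\mathcal G\cap\ball_t$. Then
\[
\JJ^{T_*}(f)-\tr R_\cusp(f)\ll t^{d-3}\log^\rk t.
\]
\end{lemma}

\begin{proof}
To an integral \eqref{eq: FLM} attach the measure $\nu_\Delta$ on $\iii\aaa_0^*/W$ which is the image of $\sum_\pi\norm{\Delta(\lambda)|_{V_{P,\pi}}}_1\,d\lambda$ under $(\pi,\lambda)\mapsto\Im\lambda_\pi+\lambda$. Apply the last statement of \S\ref{sec: FLM} to $\sph^{-1}g_\mu$. By \eqref{eq: special}, $\nu_\Delta(W\ball_1(\mu))$ grows at most polynomially in $\norm\mu$. The same holds for the counting measure of the discrete spectrum. So the parameters outside $\mathcal G\cap\ball_t$ contribute $O(1)$ to \eqref{eq: FLM} and to the residual spectrum.

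Now let $\Im\lambda_\pi+\lambda\in\mathcal G$. Then $\pi_\infty$ is tempered, so the $\pi$-isotypic discrete spectrum is cuspidal by Wallach's theorem \cite{Wa}. In particular, the residual spectrum of $G$ has no parameters in $\mathcal G$. The trace in \eqref{eq: FLM} only sees those $\pi$ with $w\pi\simeq\pi$. For $w\ne1$ the point $\Im\lambda_\pi+\lambda$ would then be fixed by a non-trivial element of $W$, which is impossible. So only $w=1$ remains.

Take the variables $s$ of the $\dim\aaa_M$ logarithmic derivatives in $\Delta(\lambda)$ as coordinates on $\iii\aaa_M^*$, and divide this space into unit cubes. Consider a cube containing a point $\lambda_0$ with $\lambda_\pi+\lambda_0\in\mathcal G\cap\ball_t$. By induction in stages and conjugation by $W$, each logarithmic derivative is a direct sum of copies of the operator in \eqref{eq: wind} for the twist of $\pi$ by $\lambda_0$. By Theorem \ref{thm: wind} and Fubini's theorem, the cube contributes $O(\dim V_{P,\pi}\log^\rk t)$.

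For each $\pi$ there are $O(t^{\dim\aaa_M})$ such cubes. By Donnelly's bound \cite{Do}, the sum of $\dim V_{P,\pi}$ over the relevant $\pi$ is $O(t^{d_M})$, where $d_M$ is the dimension of the symmetric space of $M^{\mathrm{der}}$. Finally, $d_M+\dim\aaa_M=d-\dim U\le d-3$.
\end{proof}

\begin{proposition}\label{prop: ncusp}
For every $K$, all $t\ge2$ and all $T$ with $\dT(T)\ge C$,
\[
\nu^T_\ncusp(\ball_t)\ll(1+\norm T)^\rk\,t^{d-1-\delta/2}.
\]
\end{proposition}

\begin{proof}
We may assume that $K=\K(N)$ with $N$ even. The points of $\ball_t$ within distance $t^{\delta/2}+1$ of $\mathcal Z$ are covered by $O(t^{\rk-1+\delta/2})$ unit balls. By \eqref{eq: FLamp}, their measure satisfies the required bound. Let $E'$ be the rest of $\ball_t$, and put
\[
E=\{\mu\in\ball_{t+1}:\dist(\mu,\mathcal Z)\ge t^{\delta/2}\},\qquad h=\int_Eg_\mu^2\,d\mu\in\PW_2,\qquad f=\sph^{-1}h.
\]
On unitary parameters we have $h\ge0$, and $h(\lambda)\gg1$ if $\Im\lambda\in E'$, by \eqref{eq: special}. So \eqref{eq: coarse} gives
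\[
\nu^T_\ncusp(E')\ll\abs{\JJ^T(f)-\JJ^{T_*}(f)}+\abs{\JJ^{T_*}(f)-\tr R_\cusp(f)}.
\]
For $\norm{\Re\lambda}\le\norm\rho$ we have $h(\lambda)\ll_n(1+\dist(\Im\lambda,E))^{-n}$. By \eqref{eq: FM}, applied at $T$ and at $T_*$, the first term is $O((1+\norm T)^\rk t^{d-4/3})$. If $\Im\lambda\notin\mathcal G\cap\ball_{2t+2}$, then $1+\dist(\Im\lambda,E)\gg(1+\norm\lambda)^{\delta/2}$. Hence Lemma \ref{lem: spec} bounds the second term by $O(t^{d-3}\log^\rk t)$.
\end{proof}

\subsection{}
To gain the logarithm we need test functions of growing support. We control them by the following lemma. Let $\mathcal L$ be the Laplacian of $G(\R)/\K_\infty$, and let $\abs x$ be the distance from $x$ to the origin.

\begin{lemma}\label{lem: point}
Let $f\in C_R^\infty$, $t\ge1$ and $\abs x\ge t^{-1/2}$. Then, uniformly in $R$,
\[
\abs{f(x)}\ll t^{\frac d2-\frac34}\bigl(\norm f_2+t^{-2d}\norm{\mathcal L^df}_2\bigr).
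\]
\end{lemma}

\begin{proof}
Rescaled elliptic estimates bound $\abs{f(y)}^2$ by a constant times $t^d$ times the integral of $\abs f^2+t^{-4d}\abs{\mathcal L^df}^2$ over the ball of radius $1/t$ around $y$. Since $f$ is constant on $\K_\infty x$, it suffices to find $\gg t^{3/2}$ points of this orbit at mutual distance at least $2/t$.

By \eqref{eq: dimU}, the $\K_\infty$-orbit of a unit tangent vector at the origin has dimension at least $3$. By compactness it contains $\gg\epsilon^{-3}$ points at mutual distance at least $\epsilon$, uniformly in the vector. Take $\epsilon=2t^{-1/2}$, dilate by $\abs x$, and apply the exponential map, which does not decrease distances.
\end{proof}

Let $D\subset\iii\aaa_0^*$ be bounded, measurable and $W$-invariant. Write $\partial_\epsilon D$ for the set of points within distance $\epsilon$ of its boundary $\partial D$, and assume that
\begin{equation}\label{eq: mink}
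\vol(\partial_\epsilon D)\ll\epsilon\qquad(0<\epsilon\le1).
\end{equation}
Implied constants may now depend on $D$. Let $g^\circ$ be the multiple of $g$ with integral $1$ over $\iii\aaa_0^*$. For $R\ge1$ and a bounded measurable $W$-invariant set $E$ put
\[
h_{E,R}(\lambda)=R^\rk\int_Eg^\circ(R(\lambda-\mu))\,d\mu\in\PW_R.
\]
By the rapid decay of $g$,
\begin{equation}\label{eq: approx}
\abs{h_{E,R}(\lambda)-1_E(\lambda)}\ll_n(1+R\dist(\lambda,\partial E))^{-n},\qquad\lambda\in\iii\aaa_0^*.
\end{equation}

\begin{proposition}\label{prop: smooth}
There is $a>0$ with the following property. Let $t$ be large and $R=a\log t$. Let $E=tD$, or $E=\partial_\epsilon(tD)$ with $0<\epsilon\le2$. Then
\[
\nu_\temp(h_{E,R})=v_K\mu_\pl(h_{E,R})+O(t^{d-1-\delta/4}).
\]
\end{proposition}

\begin{proof}
For the moment let $1\le R\le\log t$ be arbitrary. Write $f=\sph^{-1}h_{E,R}=f_0+f_1$ with $f_0=\sph^{-1}h_{E,1}$. Choose $T$ with $\dT(T)=C_1\log t$ and $\norm T\ll\log t$, where $C_1$ is a large constant. By \eqref{eq: FM},
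\[
\JJ^T(f_0)-v_Kf_0(e)\ll t^{d-4/3}\log^\rk t.
\]

By \eqref{eq: approx} we have $\sph f_1(\lambda)\ll_n(1+\dist(\lambda,\partial(tD)))^{-n}$ on $\iii\aaa_0^*$. Hence \eqref{eq: mink}, Fourier inversion and the Plancherel formula give
\[
\norm{f_1}_\infty\ll t^{d-1},\qquad\norm{\mathcal L^kf_1}_2\ll_kt^{2k+\frac{d-1}2}.
\]
Fix a smooth function $u\ge0$ on $[0,\infty)$ which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$, and put $\Phi(x)=u(t\abs x^2)$. Let $\Psi\ge0$ be the convolution of the characteristic function of $\{\abs x\le R+1\}$ with a fixed non-negative function in $C_1^\infty$ of integral $1$. Lemma \ref{lem: point} shows that
\begin{equation}\label{eq: major}
\abs{f_1}\ll t^{d-1}\Phi+t^{d-5/4}\Psi.
\end{equation}

The ball of radius $R$ has volume $O(e^{CR})$, so $\sn(\Psi)\ll e^{CR}$. By Fourier inversion each derivative of $f_1$ is bounded by a power of $t$, so $\sn(f_1)\ll t^C$. Clearly $\sn(\Phi)\ll t^C$ as well. If $C_1$ is large, the right-hand side of the second inequality in \eqref{eq: naive} is therefore $O(t^{-1})$ for $f_1$ and for $\Phi$.

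From $\norm{\mathcal L^k\Phi}_1\ll_kt^{k-d/2}$ we get $\sph\Phi(\lambda)\ll_nt^{-d/2}(1+t^{-1/2}\norm\lambda)^{-n}$. So \eqref{eq: FM} and \eqref{eq: naive} give
\[
I^T(\Phi)\ll t^{-2/3}\log^\rk t,\qquad I^T(\Psi)\ll e^{CR}\log^Ct.
\]
Since $I^T$ is a positive functional, \eqref{eq: major} now bounds $I^T(f_1)$. Using \eqref{eq: naive} once more and adding the estimate for $f_0$, we obtain
\[
\JJ^T(f)=v_K\mu_\pl(h_{E,R})+O(e^{CR}t^{d-5/4}\log^Ct).
\]

On the spectral side, \eqref{eq: coarse} applies by our choice of $T$. For $\norm{\Re\lambda}\le\norm\rho$ we have $h_{E,R}(\lambda)\ll_ne^{R\norm\rho}(1+\dist(\Im\lambda,E))^{-n}$. By Proposition \ref{prop: ncusp} and the second bound in \eqref{eq: local},
\[
\JJ^T(f)=\nu_\temp(h_{E,R})+O(e^{CR}t^{d-1-\delta/2}\log^\rk t).
\]
As $\delta\le\frac12$, it remains to take $R=a\log t$ with $a$ small.
\end{proof}

\begin{theorem}\label{thm: joint}
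Let $G$ be as in Theorem \ref{thm: main} or Theorem \ref{thm: cond}, and let $K$ be a compact open subgroup of $G(\A_{\mathrm{fin}})$. Let $D\subset\iii\aaa_0^*$ be a bounded measurable $W$-invariant set satisfying \eqref{eq: mink}. Then the number of $\K_\infty K$-invariant cusp forms with archimedean parameter in $tD$ is
\[
\nu_\temp(tD)=v_K\mu_\pl(tD)+O_{K,D}\Bigl(\frac{t^{d-1}}{\log t}\Bigr),\qquad t\ge2.
\]
\end{theorem}

\begin{proof}
We may assume that $t$ is large. Let $R=a\log t$, and let $\nu$ denote either $\nu_\temp$ or $\mu_\pl$. Suppose that $1/R\le\epsilon\le1$, and put $E=\partial_{2\epsilon}(tD)$. The function $h_{E,R}$ is non-negative on $\iii\aaa_0^*$ and is $\gg1$ on $\partial_\epsilon(tD)$. Also $\mu_\pl(h_{E,R})\ll t^{d-\rk}\vol E\ll\epsilon t^{d-1}$. By Proposition \ref{prop: smooth},
\[
\nu(\partial_\epsilon(tD))\ll\epsilon t^{d-1}.
\]
For $\epsilon\ge1$, the set $\partial_\epsilon(tD)$ is covered by $O(\epsilon^\rk t^{\rk-1})$ unit balls, and \eqref{eq: planch} and \eqref{eq: local} give the bound $\epsilon^dt^{d-1}$. Thus $\nu(\partial_{k/R}(tD))\ll k^dt^{d-1}/R$ for all $k\ge1$. By \eqref{eq: approx},
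\[
\abs{\nu(tD)-\nu(h_{tD,R})}\ll\sum_{k\ge1}k^{-d-2}\nu(\partial_{k/R}(tD))\ll t^{d-1}/R.
\]
The theorem now follows from Proposition \ref{prop: smooth} with $E=tD$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: cond}]
Let $K$ be the closure of $\Gamma$ in $G(\A_{\mathrm{fin}})$. By strong approximation, $X=G(\Q)\backslash G(\A)/\K_\infty K$. A cusp form with parameter $\lambda$ has eigenvalue $\norm{\Im\lambda}^2-\norm{\Re\lambda}^2+\norm\rho^2$. By \eqref{eq: local}, the non-tempered forms contribute $O(t^{d-2})$ to $N_{X,\cusp}(t)$. The tempered ones are counted by Theorem \ref{thm: joint}, applied to the ball of radius $(t^2-\norm\rho^2)^{1/2}=t+O(1/t)$.

Replacing each hyperbolic tangent in \eqref{eq: planch} by $1$ changes $\mu_\pl(\ball_t)$ by $O(t^{d-2})$. So $v_K\mu_\pl(\ball_t)=bt^d+O(t^{d-2})$ for a constant $b$. By \cite[Corollary 5.12]{FL}, $b$ is the constant in Theorem \ref{thm: main}.
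\end{proof}

\end{document}
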